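\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Art}{\mathcal{A}^\delta_{t,g-t}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tT}{\widetilde{\Theta}}

\title{A Short Proof of the Gauss Degree Formula for Transversal $\mathrm{A}_1$ Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Podelski's formula for the degree of the Gauss map of a theta divisor with transversal $\mathrm{A}_1$ singularities. The degree is an intersection number on a single blow-up, and the Hessian of the theta function lets us evaluate it. No deformation is involved, so the proof applies to every reduced divisor with smooth singular scheme in an abelian variety. We also shorten the computation of the Gauss degree on Debarre's loci $\Art$.
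\end{abstract}

\section{Introduction}
Translations identify all the tangent spaces of an abelian variety $A$ of dimension $g$. The tangent hyperplanes of a reduced effective divisor $\Theta\subset A$ therefore define a rational map
\[ \GG_\Theta:\Theta\dashrightarrow \PP(T_0^\vee A)\simeq\PP^{g-1}\,, \]
the Gauss map. Its degree is the number of smooth points of $\Theta$ above a general point of $\PP^{g-1}$; it is zero if the map is not dominant. For a principally polarized abelian variety (ppav), the degree equals $g!$ exactly when $\Theta$ is smooth, and the defect $g!-\deg\GG_\Theta$ measures the singularities of $\Theta$. If they are isolated, the defect is a sum of Samuel multiplicities \cite{CGS}.

Podelski computed the defect for the mildest non-isolated singularities. The divisor $\Theta$ has \emph{transversal $\mathrm{A}_1$ singularities} if its germ at each singular point is analytically isomorphic to
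\[ \{z_1^2+\cdots+z_k^2=0\}\subset(\CC^g,0) \]
with $k\geq2$. Since $k$ may vary from one component of the singular locus to another, it is convenient to put
\[ \varepsilon(Z)=\sum_j(-1)^{\dim Z_j}\chi(Z_j) \]
for a smooth projective scheme $Z$ with connected components $Z_j$. Here $\chi$ is the topological Euler characteristic. Our aim is a simple proof of the following result \cite[Thm.~1]{Pod}.

\begin{maintheorem}[Podelski; see \ref{thm:degree}]\label{main1}
Let $(A,\Theta)$ be a ppav of dimension $g$ whose theta divisor has transversal $\mathrm{A}_1$ singularities. Put $B=\Sing(\Theta)$ and $L=\BO_A(\Theta)$. A general divisor in the linear system of $L|_B$ is smooth, and every smooth divisor $C$ in this system satisfies
\[ \deg\GG_\Theta=g!-2\,\varepsilon(B)-\varepsilon(C)\,. \]
For equidimensional $B$, the right side is $g!-2(-1)^{\dim B}\chi(B)-(-1)^{\dim C}\chi(C)$.
\end{maintheorem}

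The formula was developed to tell apart components of the Andreotti--Mayer loci \cite{AM}. Debarre \cite{Deb} found such components among the loci $\Art$ of ppav's having a $t$-dimensional abelian subvariety with induced polarization of type $\delta$. Their Gauss degrees are determined in \cite[Thm.~2 and Sec.~4]{Pod}. We recover them in a form symmetric in $t$ and $g-t$.

\begin{maintheorem}[see \ref{thm:family}]\label{main2}
Let $\delta$ be $(2)$, $(3)$ or $(2,2)$, let $d=2,3,4$ respectively, and let $d\leq t\leq g/2$. A general $(A,\Theta)\in\Art$ has
\[ \deg\GG_\Theta=t!\,(g-t)!\left(\sum_{j=0}^{d-1}\binom tj\binom{g-t}j-\binom{t-1}{d-1}\binom{g-t-1}{d-1}\right). \]
For $\delta=(2)$ this is $t!\,(g-t)!\,g$.
\end{maintheorem}

Our tool is the blow-up of $A$ along $B$. Let $h$ be the class of $L$ and $e$ the class of the exceptional divisor. The theta function vanishes to order two along $B$ and its derivatives vanish to order one, so
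\[ \deg\GG_\Theta=\int(h-2e)(h-e)^{g-1}\,. \]
The exceptional divisor is the projectivized normal bundle of $B$. The Hessian identifies it with the projectivized \emph{conormal} bundle, and $h-e$ becomes the hyperplane class. The powers of $h-e$ then push forward to the Chern classes of $\Omega_B$, and the formula follows.

Let us compare this with earlier work. The proof in \cite{Pod} smooths $\Theta$ in a family of ppav's chosen by means of the heat equation. It puts the total space in a normal form with a parametric Morse lemma, and computes the components and multiplicities of the limit of the conormal varieties. It concludes by the conservation of degree under Lagrangian specialization \cite{CK}. None of these steps is needed here. That method also describes the limit cycle itself, and \cite[Thm.~3]{Pod} is a separate result on such limits; we do not treat these.

There is a second route through the theory of characteristic classes. Up to sign, $\deg\GG_\Theta$ is the degree of the Chern--Mather class of $\Theta$. For irreducible $B$, Theorem~\ref{main1} can therefore be deduced from a more general formula of Aluffi and Brasselet \cite[Prop.~4.1]{AB}, by inserting the Euler obstruction of a quadric cone and the Euler characteristic of its Milnor fiber. Their proof relies on the description of characteristic cycles by Parusi\'nski and Pragacz \cite{PP} and on Aluffi's weighted Chern--Mather classes \cite{Alu00}. This is the work closest to ours. It uses the same blow-up, and a variant of our identity \eqref{eq:identity} occurs in \cite[proof of Thm.~1.2]{Alu00}.

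The remaining ingredients are also known. Computing the degree of a rational map by blowing up its base scheme is standard \cite[Prop.~4.4]{Ful}, and is mentioned in connection with the Gauss map in \cite[Sec.~2]{CGS}. The Hessian isomorphism is familiar from Ein's work on dual varieties \cite{Ein}; compare also the study of smooth singular schemes in \cite[Sec.~3]{Alu95}. The use of the Hessian to find a smooth $C$ is taken from \cite{Pod}. Our contribution is the observation that this isomorphism, proved in a few lines in Lemma~\ref{lem:hessian}, replaces both the degeneration and the theory of characteristic cycles.

Section~\ref{sec:tools} lists the textbook facts that we use. Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{main1}, and Section~\ref{sec:family} deduces Theorem~\ref{main2}. The ground field is $\CC$.

\section{Chern Classes and Blow-ups}\label{sec:tools}
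We write $c(V)$ for the total Chern class of a vector bundle $V$, and $\int$ for the degree of the zero-dimensional part of a class. For a divisor class $a$, the fraction $\frac1{1-a}$ means $1+a+a^2+\cdots$. Pullbacks and restrictions of line bundles and their classes are often left implicit.

\subsection{Generalities on Chern Classes}
Let $Z$ be smooth and projective. The Gauss--Bonnet formula \cite[Ch.~3, Sec.~3]{GH} reads
\begin{equation}\label{eq:GB} \int_Z c(\Omega_Z)=\varepsilon(Z)\,. \end{equation}
Let $V$ be a vector bundle of positive rank on $Z$. Let $q:\PP(V)\to Z$ be the bundle of lines in $V$, with tautological line bundle $\BO_V(-1)\subset q^*V$. Then
\begin{equation}\label{eq:segre} q_*\frac{1}{1-c_1(\BO_V(1))}=c(V)^{-1}\,. \end{equation}
This is the definition of $c(V)$ in \cite[Sec.~3.1--3.2]{Ful}. Tensoring by a line bundle $K$ identifies $\PP(V)$ with $\PP(V\otimes K)$, and
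\begin{equation}\label{eq:twist} \BO_{V\otimes K}(-1)=\BO_V(-1)\otimes K\,. \end{equation}

\subsection{Blowing Up a Smooth Center}\label{sec:blowup}
Let $B\subsetneq A$ be a smooth closed subscheme of a smooth variety, with ideal $I$ and normal bundle $N$. The blow-up $p:\tA\to A$ along $B$ is smooth, and its exceptional divisor $E$ satisfies \cite[App.~B.6]{Ful}
\[ I\cdot\BO_{\tA}=\BO_{\tA}(-E)\,,\qquad E=\PP(N)\,,\qquad \BO_{\tA}(E)|_E=\BO_N(-1)\,. \]
If a function lies in $I^r$ but not in $I^{r+1}$ at the generic point of a component of $B$, its pullback vanishes to order exactly $r$ along the corresponding component of $E$.

\section{Divisors with Transversal \texorpdfstring{$\mathrm{A}_1$}{A1} Singularities}\label{sec:proof}
In this section $A$ is any abelian variety of dimension $g$, $\Theta\subset A$ is a reduced effective divisor, and $L=\BO_A(\Theta)$. We first describe $\Theta$ to second order along its singular locus, and then compute on the blow-up.

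\subsection{The Hessian}
Fix a basis $\partial_1,\dots,\partial_g$ of invariant vector fields. The singular scheme $B=\Sing(\Theta)$ is defined by the ideal
\[ I=(f,\partial_1f,\dots,\partial_gf)\,, \]
where $f$ is a local equation of $\Theta$. The image of $I$ in $\BO_\Theta$ is a Fitting ideal of $\Omega_\Theta$, so $B$ can be computed in any local analytic model. For $z_1^2+\cdots+z_k^2$ one finds the ideal $(z_1,\dots,z_k)$. Hence a divisor with transversal $\mathrm{A}_1$ singularities has a \emph{smooth singular scheme}. This is the only property we use.

\begin{lemma}\label{lem:hessian}
Suppose that the scheme $B$ is smooth, with normal bundle $N$ in $A$. Then
\[ N\otimes L^{-1}\simeq N^\vee\,. \]
Moreover, $\Theta$ has multiplicity two along every component of $B$, and $L|_B$ is globally generated.
\end{lemma}
\begin{proof}
Since $B$ is smooth, the differential embeds $N^\vee=I/I^2$ as a subbundle of $\Omega_A|_B$. We have $f\in I$ and $df|_B=0$, so $f\in I^2$. View $L^{-1}$ as the ideal of $\Theta$ and consider
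\[ H:(T_A\otimes L^{-1})|_B\longrightarrow I/I^2\,,\qquad v\otimes f\longmapsto v(f)\,. \]
This is well defined because $v(uf)\equiv u\,v(f)$ modulo $I^2$ for every function $u$. It is surjective because the $\partial_if$ generate $I/I^2$. A vector field tangent to $B$ preserves $I$, hence $I^2$, so $H$ vanishes on $T_B\otimes L^{-1}$. We obtain a surjection $N\otimes L^{-1}\to N^\vee$ between bundles of equal rank, which must be an isomorphism.

In particular $H$ is nowhere zero, so $f\notin I^3$ at every point of $B$. Finally, $T_A$ and $\Omega_A$ are trivial. Thus $H$ followed by $N^\vee\subset\Omega_A|_B$ is a $g\times g$ matrix of sections of $L|_B$, and these sections have no common zero.
\end{proof}

\subsection{Computation of the Degree}
For a ppav, Riemann--Roch gives $(\Theta^g)=g!$. Theorem~\ref{main1} is therefore a special case of the following statement. A divisor on a zero-dimensional component of $B$ is understood to be empty.

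\begin{theorem}\label{thm:degree}
Let $\Theta\subset A$ be a reduced effective divisor with smooth singular scheme $B$, and let $h=c_1(L)$. A general divisor in the linear system of $L|_B$ is smooth. For every smooth divisor $C$ in this system,
\[ \deg\GG_\Theta=(\Theta^g)-\int_B\frac{2-h}{1-h}\,c(\Omega_B)=(\Theta^g)-2\,\varepsilon(B)-\varepsilon(C)\,. \]
\end{theorem}
\begin{proof}
The first assertion follows from Lemma~\ref{lem:hessian} and Bertini's theorem. Let $p:\tA\to A$ be the blow-up along $B$, with exceptional divisor $q:E\to B$, and put
\[ M=p^*L\otimes\BO_{\tA}(-E)\,,\qquad e=[E]\,,\qquad m=c_1(M)=h-e\,. \]

\emph{Step 1: the strict transform.} As $\Theta$ has multiplicity two along $B$, its strict transform $\tT$ has class $h-2e$. The Gauss map is given by the $g$ sections of $L|_\Theta$ with local expressions $\partial_1f,\dots,\partial_gf$. They generate $I\cdot L|_\Theta$, so their pullbacks generate $M|_{\tT}$. Hence $\GG_\Theta$ extends to a morphism $\tT\to\PP^{g-1}$ that pulls $\BO(1)$ back to $M|_{\tT}$. A general fiber avoids $\tT\cap E$, which has dimension at most $g-2$. Therefore
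\begin{equation}\label{eq:step1} \deg\GG_\Theta=\int_{\tT}m^{g-1}=\int_{\tA}\frac{h-2e}{1-m}\,. \end{equation}

\emph{Step 2: the exceptional divisor.} We have $E=\PP(N)$ and $M^{-1}|_E=\BO_N(-1)\otimes L^{-1}$. By \eqref{eq:twist}, this is the tautological line bundle of $\PP(N\otimes L^{-1})$. Thus
\begin{equation}\label{eq:step2} q_*\frac1{1-m}=c(N\otimes L^{-1})^{-1}=c(N^\vee)^{-1}=c(\Omega_B)\,. \end{equation}
The first equality is \eqref{eq:segre}, applied on each component of $B$. The second is Lemma~\ref{lem:hessian}. The third comes from the exact sequence $0\to N^\vee\to\Omega_A|_B\to\Omega_B\to0$, whose middle term is trivial.

\emph{Step 3: conclusion.} Since $h(1-m)-(h-2e)(1-h)=(2-h)e$, we have
\begin{equation}\label{eq:identity} \frac{h-2e}{1-m}=\frac h{1-h}-\frac{2-h}{1-h}\cdot\frac e{1-m}\,. \end{equation}
Integrate over $\tA$. By \eqref{eq:step1}, \eqref{eq:step2} and the projection formula,
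\[ \deg\GG_\Theta=(\Theta^g)-\int_E\frac{2-h}{1-h}\cdot\frac1{1-m}=(\Theta^g)-\int_B\frac{2-h}{1-h}\,c(\Omega_B)\,. \]
The divisor $C\subset B$ has class $h$ and conormal bundle $L^{-1}|_C$, so $c(\Omega_C)$ is the restriction of $c(\Omega_B)/(1-h)$. Writing $\frac{2-h}{1-h}=2+\frac h{1-h}$ and using \eqref{eq:GB}, we get
\[ \int_B\frac{2-h}{1-h}\,c(\Omega_B)=2\int_Bc(\Omega_B)+\int_Cc(\Omega_C)=2\,\varepsilon(B)+\varepsilon(C)\,.\qedhere \]
\end{proof}

\begin{example}
For the Jacobian of a general curve of genus $5$, the singular scheme $B=W^1_4$ is a smooth curve of genus $11$ and class $h^4/12$ (see \cite{ACGH}). Thus $\varepsilon(B)=20$, and $C$ consists of $10$ points. The theorem gives $120-40-10=70$, in agreement with the classical value $\binom{2g-2}{g-1}$ for non-hyperelliptic Jacobians.
\end{example}

\section{The Loci \texorpdfstring{$\Art$}{A(t,g-t)}}\label{sec:family}
We now evaluate the integral in Theorem~\ref{thm:degree} on Debarre's loci. The Chern classes of $B$ are found as in \cite[Sec.~4.2]{Pod}. A geometric series then takes the place of the bijective argument given there.

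\subsection{Definition of the Loci}
Let $\delta=(a_1,\dots,a_r)$ be a polarization type, and put $d=a_1\cdots a_r$ and $u=g-t$. A ppav $(A,\Theta)$ lies in $\Art$ if it has an abelian subvariety $X$ of dimension $t$ such that $L_X=L|_X$ has type $\delta$, entries equal to $1$ being omitted. Let $Y$ be the complementary abelian subvariety and $L_Y=L|_Y$. Addition is an isogeny $\pi:X\times Y\to A$, and by \cite[Sec.~9]{Deb}
\[ \pi^*L\simeq L_X\boxtimes L_Y\,,\qquad h^0(X,L_X)=h^0(Y,L_Y)=d\,. \]
Denote by $B_X$ and $B_Y$ the base schemes of $L_X$ and $L_Y$. As in \cite{Pod}, the geometric input is the following result.

\begin{theorem}[{Debarre \cite[Thm.~10.4 and 12.1]{Deb}}]\label{thm:debarre}
Let $\delta\in\{(2),(3),(2,2)\}$ and $d\leq t\leq g/2$. The theta divisor of a general member of $\Art$ has transversal $\mathrm{A}_1$ singularities. Its singular locus is $\pi(B_X\times B_Y)$ and has dimension $g-2d$.
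\end{theorem}

\subsection{The Gauss Degree of a General Member}
\begin{theorem}\label{thm:family}
In the situation of Theorem~\ref{thm:debarre},
\[ \deg\GG_\Theta=t!\,u!\left(\sum_{j=0}^{d-1}\binom tj\binom uj-\binom{t-1}{d-1}\binom{u-1}{d-1}\right). \]
For $d=2$ this equals $t!\,u!\,g$.
\end{theorem}
\begin{proof}
Translations by $\ker\pi$ preserve $L_X\boxtimes L_Y$, hence $B_X\times B_Y$. So $\pi^{-1}(B)$ and $B_X\times B_Y$ have the same support. The equation of $\pi^*\Theta$ is a sum of products of a section of $L_X$ and a section of $L_Y$. By the Leibniz rule, $B_X\times B_Y$ is a subscheme of $\Sing(\pi^*\Theta)=\pi^{-1}(B)$. The latter is reduced, so the two schemes coincide.

Thus $\pi^{-1}(B)$ is the zero scheme of a section of $L_X^{\oplus d}\oplus L_Y^{\oplus d}$, and it has the expected codimension $2d$. Put $x=c_1(L_X)$ and $y=c_1(L_Y)$. Then $\pi^{-1}(B)$ has class $x^dy^d$, and its conormal bundle has Chern class $(1-x)^d(1-y)^d$. For the inclusion $i:B\to A$ we obtain
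\[ \pi^*i_*c(\Omega_B)=w^d\,,\qquad\text{where}\quad w=\frac{xy}{(1-x)(1-y)}\,. \]
By Theorem~\ref{thm:degree},
\[ \deg\GG_\Theta=\int_A\left(\frac{1-i_*c(\Omega_B)}{1-h}-i_*c(\Omega_B)\right). \]
We pull this back by $\pi$, using $\pi^*h=x+y$. Riemann--Roch gives $\deg\pi=d^2$ and $\int x^ty^u=d^2\,t!\,u!$, and the other monomials of degree $g$ vanish. Hence $\deg\GG_\Theta$ is $t!\,u!$ times the coefficient of $x^ty^u$ in the power series
\[ \frac{1-w^d}{1-x-y}-w^d=\frac{1+w+\cdots+w^{d-1}}{(1-x)(1-y)}-w^d\,. \]
The equality holds because $1-x-y=(1-x)(1-y)(1-w)$. The coefficient of $x^t$ is $\binom tj$ in $x^j/(1-x)^{j+1}$ and $\binom{t-1}{d-1}$ in $x^d/(1-x)^d$, and likewise for $y$. This proves the formula. For $d=2$ the expression in parentheses is $1+tu-(t-1)(u-1)=g$.
\end{proof}

\end{document}
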